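\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\title[Minimal instantons on $V_5$]{The moduli space of minimal instanton sheaves on the Fano 3-fold $V_5$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of semistable sheaves of rank $2$ with $c_1=0$, $c_2=2$, $c_3=0$ on the Fano 3-fold $V_5$. Qin identified a connected component of $M$ with a moduli space of Kronecker quiver representations, which is $\pP^5$. We give a short proof, which identifies the whole scheme $M$ with $\pP^5$. It uses no classification of the sheaves, no local study of $M$ and no wall-crossing. The main step is a vanishing theorem that comes down to a remark on subschemes of length two.
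\end{abstract}

\maketitle

\section{Introduction}

The construction of \cite{ADHM} describes Yang--Mills instantons by linear algebra, by way of certain rank $2$ bundles on $\pP^3$. Faenzi \cite{Fa} and Kuznetsov \cite{Ku} introduced the analogous bundles on other Fano threefolds.

\begin{defn}[\cite{Ku}]
On a Fano threefold of Picard number $1$ and index $2$, a \emph{minimal instanton} is a stable bundle $E$ of rank $2$ such that $c_1(E)=0$, $c_2(E)=2$ and $H^1(E(-1))=0$.
\end{defn}

We consider the threefold $V_5$ of degree $5$. Its minimal instantons form an open subset of the projective moduli scheme $M$ of semistable rank $2$ sheaves with $c_1=0$, $c_2=2$, $c_3=0$. Let $M_{rep}\cong\pP^5$ be the moduli space of semistable representations of dimension $(2,2)$ of the Kronecker quiver $Q_3$ with three arrows. The main theorem of Qin's paper \cite{Q1} says that the locus $M^{inst}\subset M$ defined by $H^1(E(-1))=0$ is a connected component of $M$ isomorphic to $M_{rep}$. Qin also conjectured that $M^{inst}=M$.

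The proof in \cite{Q1} first sorts the sheaves into three types, following Druel's work on cubic threefolds \cite{D}. It attaches a representation to each type separately, using the results of Lee and Park on Ulrich bundles \cite{LP} in the locally free case. It then proves that $M^{inst}$ is smooth, by obstruction theory and Luna's slice theorem, in order to see that a bijective birational morphism $M_{rep}\to M^{inst}$ is an isomorphism. Later work has used stability conditions on derived categories. The space $M^{inst}$ is realized as a Bridgeland moduli space in \cite{Q3}; see also \cite{LZ}. Using tilt stability, Bridgeland stability and a generalized Bogomolov--Gieseker inequality, Vassiliev \cite[Theorem 1.1]{Va} found a two-term resolution of every sheaf in $M$, from which Qin's conjecture follows.

Our aim is to simplify the proofs. We start from the conjectured vanishing, which turns out to have an elementary proof that treats all the sheaves at once.

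\begin{thm}\label{vanishing}
Every semistable sheaf $E$ on $V_5$ of rank $2$ with $c_1=0$, $c_2=2$, $c_3=0$ satisfies $H^*(E)=H^*(E(-1))=0$.
\end{thm}

Let $\cU$ and $\cQ$ be the tautological bundles on $V_5$. A representation $R$ of $Q_3$ of dimension $(2,2)$ amounts to a map $f_R\colon\cU^{\oplus2}\to(\cQ^\vee)^{\oplus2}$. Write $E_R$ for its cokernel.

\begin{thm}\label{correspondence}
If $R$ is semistable, then $f_R$ is injective and $E_R$ is a semistable sheaf of rank $2$ with $c_1=0$, $c_2=2$, $c_3=0$. Every such sheaf arises in this way.
\end{thm}

We recover $R$ from $E_R$ in families over an arbitrary base. This gives the inverse of the map $R\mapsto E_R$ directly, so that the smoothness of $M$ becomes a consequence of the main theorem.

\begin{thm}\label{main}
The rule $[R]\mapsto[E_R]$ defines an isomorphism of schemes $\phi\colon M_{rep}\to M$. In particular $M^{inst}=M\cong\pP^5$.
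\end{thm}

Besides general facts on sheaves and invariant theory, we use Orlov's exceptional collection and the resolution of the ideal sheaf of a line, both of which are also inputs of \cite{Q1}. The classification of sheaves in \cite{Q1} is neither used nor reproved.

Several ideas are borrowed. Restricting to a hyperplane section to control $H^2$, and testing semistability against the ideal sheaf of a point, are devices of \cite{D}, also used in \cite{Q1}. Lifting sections from a hyperplane section by examining how forms act on its first cohomology is in the spirit of Strano \cite{St} and of the socle lemma of Huneke and Ulrich \cite{HU}. For bundles, the resolution by $\cU$ and $\cQ^\vee$ is in \cite{LP}. Comparing moduli of sheaves and of Kronecker modules through a resolution in families goes back to Dr\'ezet \cite{Dr}. What we have not found elsewhere is Lemma \ref{surface}(2) and the resulting proof of Theorem \ref{vanishing}.

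Section 2 states the results that we quote. Theorems \ref{vanishing}, \ref{correspondence} and \ref{main} are proved in Sections 3, 4 and 5 respectively.

\subsection*{Notations and conventions}
\begin{itemize}
\item Schemes are of finite type over $\C$, points are closed, and sheaves are coherent.
\item We write $X=V_5\subset\pP^6$. A \emph{form of degree $m$} is an element of $H^0(\cO_{\pP^6}(m))$.
\item A \emph{sheaf in $M$} is a semistable sheaf on $X$ of rank $2$ with $c_1=0$, $c_2=2$, $c_3=0$. A \emph{family} over a scheme $T$ is a $T$-flat sheaf on $X\times T$ whose fibres are sheaves in $M$.
\end{itemize}

\section{Preliminaries}

\subsection{Fano 3-fold $V_5$}
The threefold $X$ is a smooth section of $\mathrm{Gr}(2,5)\subset\pP^9$ by a $\pP^6$. Its Picard group is generated by $\cO_X(1)$, and $\omega_X=\cO_X(-2)$. Let $\cU$ and $\cQ$ be the restrictions of the tautological subbundle and quotient bundle. Then $\cU$ and $\cQ^\vee$ have ranks $2$ and $3$, and both have $c_1=-1$.

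\begin{lem}[{\cite{O}, \cite[Section 4.1 and Lemma 4.2]{Ku}}]\label{line}
The space $A=\Hom(\cU,\cQ^\vee)$ has dimension $3$. Every nonzero $a\in A$ is injective, and its cokernel is the ideal sheaf $I_L$ of a line $L\subset X$.
\end{lem}

We have $\mathrm{ch}(I_L)=1-[L]$. So a sheaf $E$ has rank $2$ and $c_1=0$, $c_2=2$, $c_3=0$ exactly when $\mathrm{ch}(E)=2\,\mathrm{ch}(I_L)$, or equivalently when
\begin{equation}\label{hilbert}
\tfrac12\chi(E(n))=\chi(I_L(n))=\chi(\cO_X(n))-n-1.
\end{equation}
In that case $\chi(E)=\chi(E(-1))=0$.

A smooth hyperplane section $S\subset X$ has $\omega_S=\cO_S(-1)$. By Kodaira vanishing, $\chi(\cO_S)=1$ and $H^1(\cO_S(n))=0$ for all $n$.

\subsection{Stability of sheaves}
Semistability means Gieseker semistability, and $\mu$-semistability means slope semistability, both for $\cO(1)$. Both include torsion-freeness, and the first implies the second. There is no nonzero map from a $\mu$-semistable sheaf to one of smaller slope. An extension of semistable sheaves with the same reduced Hilbert polynomial is semistable. Semistability is open in flat families \cite[Proposition 2.3.1]{HL}.

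\begin{thm}[{Maruyama \cite[Theorem 3.1]{M}}]\label{restriction}
Let $Y\subset\pP^N$ be a smooth projective variety and $E$ a $\mu$-semistable sheaf on $Y$ of rank less than $\dim Y$. Then the restriction of $E$ to a general hyperplane section is $\mu$-semistable.
\end{thm}

The scheme $M$ is projective, its points are the S-equivalence classes $[E]$ of sheaves in $M$, and it corepresents the functor of families \cite[Theorem 4.3.4]{HL}. The last property means the following. Each family $\cE$ over $T$ has a classifying morphism $c_\cE\colon T\to M$, compatible with base change. If $N$ is a scheme, any assignment $\cE\mapsto(d_\cE\colon T\to N)$ compatible with isomorphism and base change has the form $d_\cE=\psi\circ c_\cE$ for a unique morphism $\psi\colon M\to N$.

\subsection{Derived categories}

\begin{thm}[{Orlov \cite{O}; see \cite[Section 4.1]{Ku}}]\label{orlov}
The sequence $(\cU,\cQ^\vee,\cO_X,\cO_X(1))$ is a full exceptional collection in $\mathcal D^b(X)$.
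\end{thm}

In particular $\Ext^*(\cQ^\vee,\cU)=0$ and $H^0(\cU)=0$. The second vanishing shows that $\cU$ contains no $\cO_X(k)$ with $k\ge0$, so $\cU$ is $\mu$-stable. By fullness, a sheaf $E$ with $H^*(E)=H^*(E(-1))=0$ lies in $\langle\cU,\cQ^\vee\rangle$. It therefore fits into an exact triangle
\begin{equation}\label{triangle}
\bigoplus_i\cU^{\oplus a_i}[-i]\longrightarrow\bigoplus_i(\cQ^\vee)^{\oplus b_i}[-i]\longrightarrow E.
\end{equation}

\subsection{Representations of the Kronecker quiver $Q_3$}
Fix a basis of $A$. The representations of $Q_3$ on the pair of spaces $(\C^2,\C^2)$ are the triples of $2\times2$ matrices. They form the vector space
\[
\Rep=\Hom(\C^2,\C^2)\otimes A=\Hom\bigl(\cU^{\oplus2},(\cQ^\vee)^{\oplus2}\bigr),
\]
and this identification defines $R\mapsto f_R$. The isomorphism classes are the orbits of $G=\mathrm{GL}_2\times\mathrm{GL}_2$.

We use the weight $(-1,1)$. Thus $R$ is \emph{semistable} (resp.\ \emph{stable}) if the dimension vector $(a,b)$ of every nonzero proper subrepresentation satisfies $a\le b$ (resp.\ $a<b$). Let $B_k$ be the space of polynomials on $\Rep$ that are semi-invariant of weight $(\det g_2/\det g_1)^k$. By King \cite{Ki}, the semistable locus $\Rep^{ss}$ is open, and there is a surjective categorical quotient
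\[
\pi\colon\Rep^{ss}\to M_{rep}=\mathrm{Proj}\bigoplus_{k\ge0}B_k
\]
whose fibre through a stable point is a single orbit. The next fact and its proof are classical.

\begin{prop}\label{P5}
$M_{rep}\cong\pP^5$.
\end{prop}
\begin{proof}
The space $B_k$ consists of the $\mathrm{SL}_2\times\mathrm{SL}_2$-invariants of degree $2k$. This group acts on $2\times2$ matrices through its surjection onto the group $\mathrm{SO}_4$ of the quadratic form $\det$. By the first fundamental theorem \cite[Theorem 2.9.A]{W}, the $\mathrm{SO}_4$-invariants of three vectors in $\C^4$ are generated by their six inner products. These lie in $B_1$. They are algebraically independent, because every symmetric $3\times3$ complex matrix is the Gram matrix of three such vectors.
\end{proof}

\section{Cohomology of rank $2$ semistable sheaves on $V_5$}

We begin on a hyperplane section. The sheaf below need not be locally free.

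\begin{lem}\label{surface}
Let $S\subset X$ be a smooth hyperplane section, and let $F$ be a $\mu$-semistable sheaf of rank $2$ on $S$ with $\det F\cong\cO_S$ and $\chi(F)=0$.
\begin{enumerate}
\item $H^1(F(n))=0$ for all $n\ge1$.
\item Assume $H^0(F)\ne0$, and let $m\ge1$. If $\eta\in H^1(F(-m))$ satisfies $g\eta=0$ in $H^1(F)$ for every form $g$ of degree $m$, then $\eta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $u\colon F\to\cO_S$ is a nonzero map. Its image is an ideal sheaf of nonnegative degree, by $\mu$-semistability, and so defines a finite subscheme. Its kernel is then torsion-free of rank $1$ with trivial determinant. Thus $u$ gives an exact sequence
\begin{equation}\label{ideals}
0\to I_{Z'}\to F\xrightarrow{u} I_Z\to0
\end{equation}
with $Z$ and $Z'$ finite. Their lengths add up to $2\chi(\cO_S)-\chi(F)=2$. Note also that a nonzero section $s$ of $F$ gives a nonzero map $s\wedge-\colon F\to\det F\cong\cO_S$.

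(1) A subscheme of length at most $2$ imposes independent conditions on forms of any degree $n\ge1$. So if $\Hom(F,\cO_S)\neq0$, then $H^1(I_Z(n))=H^1(I_{Z'}(n))=0$ in \eqref{ideals}, and the claim follows. If $\Hom(F,\cO_S)=0$, then $H^0(F)=0$ by the note above, and $H^2(F(-1))=H^2(F)=0$ by Serre duality. Since $\chi(F)=0$, we get $H^1(F)=0$. Hence $F$ is $1$-regular in the sense of Castelnuovo and Mumford, and the claim follows again.

(2) Choose a nonzero section $s$ and take $u=s\wedge-$ in \eqref{ideals}. Then $s$ is a section of $I_{Z'}$, so $Z'$ is empty and $Z$ has length $2$. As $H^0(\cO_S(-m))=0$ and $H^1(\cO_S(n))=0$ for all $n$, each form $g$ of degree $m$ gives a commutative diagram
\[
\begin{array}{ccccc}
H^1(F(-m))&\hookrightarrow&H^1(I_Z(-m))&\cong&H^0(\cO_Z(-m))\\[2pt]
\big\downarrow{\scriptstyle g}&&\big\downarrow{\scriptstyle g}&&\big\downarrow{\scriptstyle g}\\[2pt]
H^1(F)&\to&H^1(I_Z)&\cong&H^0(\cO_Z)/\C\cdot1.
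\end{array}
\]
Let $v\in H^0(\cO_Z(-m))$ be the image of $\eta$. The forms of degree $m$ surject onto $H^0(\cO_Z(m))$, so the products $gv$ make up an ideal of the two-dimensional algebra $H^0(\cO_Z)$. By hypothesis this ideal is contained in $\C\cdot1$. A proper ideal does not contain $1$, so the ideal is zero. Taking $g$ nowhere zero on $Z$ gives $v=0$, and hence $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $S$ be a general hyperplane section and $F=E|_S$. There are exact sequences
\begin{equation}\label{res}
0\to E(n-1)\to E(n)\to F(n)\to0.
\end{equation}
We have $\chi(F)=\chi(E)-\chi(E(-1))=0$, so Lemma \ref{surface} applies to $F$ by Theorem \ref{restriction}.

For a point $p\in X$, a nonzero map $I_p\to E$ would be injective. But $\chi(I_p(n))=\chi(\cO_X(n))-1$ exceeds \eqref{hilbert} for $n>0$. Therefore $\Hom(I_p,E)=0$, and in particular $H^0(E)=H^0(E(-1))=0$. By Serre duality, $H^3(E)$ and $H^3(E(-1))$ are dual to $\Hom(E,\cO_X(-2))$ and $\Hom(E,\cO_X(-1))$, which vanish by $\mu$-semistability.

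\emph{Step 1: $H^*(E)=0$.} By Lemma \ref{surface}(1) and \eqref{res}, the map $H^2(E(n-1))\to H^2(E(n))$ is injective for all $n\ge1$. Serre vanishing gives $H^2(E)=0$. Then $H^1(E)=0$ because $\chi(E)=0$.

\emph{Step 2: $H^1(E(-m))=0$ for $m\gg0$.} For every point $p$, the exact sequence
\[
\Hom(I_p,E)\to\Ext^1(\cO_p,E)\to H^1(E)
\]
shows that $\Ext^1(\cO_p,E)=0$. Since $E$ is torsion-free, it has depth at least $2$ at every point. By the Auslander--Buchsbaum formula it has a resolution $0\to P_1\to P_0\to E\to0$ by vector bundles. For $m\gg0$, Serre duality and Serre vanishing give $H^1(P_0(-m))=H^2(P_1(-m))=0$, which proves the claim.

\emph{Step 3: $H^*(E(-1))=0$.} Suppose that $H^1(E(-1))\ne0$. By Step 1 and \eqref{res} this group is isomorphic to $H^0(F)$, so Lemma \ref{surface}(2) applies. Let $m\ge1$ and $\xi\in H^1(E(-m))$. Every form of degree $m$ kills $\xi$, since $H^1(E)=0$. It therefore kills $\xi|_S\in H^1(F(-m))$, and so $\xi|_S=0$. By \eqref{res}, all the maps in the chain
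\[
\cdots\to H^1(E(-3))\to H^1(E(-2))\to H^1(E(-1))
\]
are then surjective, which contradicts Step 2. Thus $H^1(E(-1))=0$. Finally $H^2(E(-1))=0$ because $\chi(E(-1))=0$.
\end{proof}

\begin{rem}
The degree of $X$ played no role in this section. The same proof works on a smooth cubic threefold and on a smooth intersection of two quadrics in $\pP^5$, where the vanishing was obtained in \cite{D} and \cite{Q2} by studying the curves cut out by sections of $E(2)$.
\end{rem}

\section{Relation to representations of $Q_3$}

Let $W\subset\Rep$ be the $G$-invariant set of those $R$ for which $f_R$ is injective and $E_R$ is semistable. For $R\in W$, Lemma \ref{line} gives $\mathrm{ch}(E_R)=2\,\mathrm{ch}(I_L)$, so $E_R$ is a sheaf in $M$.

The set $W$ is open. Indeed, $f_R$ is injective exactly when it has rank $4$ at some point of $X$, which is an open condition on $R$. Over this open set, the cokernel of the universal map $\cU^{\oplus2}\boxtimes\cO\to(\cQ^\vee)^{\oplus2}\boxtimes\cO$ is flat by the local criterion of flatness, and semistability is open in flat families. We denote by $\cC$ the resulting family over $W$.

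\begin{prop}\label{resolution}
Every sheaf $E$ in $M$ is isomorphic to $E_R$ for some $R\in W$.
\end{prop}
\begin{proof}
By Theorem \ref{vanishing} we have the triangle \eqref{triangle}. Its long exact sequence of cohomology sheaves contains
\[
0\to\cU^{\oplus a_0}\to(\cQ^\vee)^{\oplus b_0}\to E\to\cU^{\oplus a_1}.
\]
The last map is zero, since $\mu(E)>\mu(\cU)$. Comparing first Chern classes gives $a_0=b_0$, and comparing ranks then gives $a_0=b_0=2$.
\end{proof}

\begin{lem}\label{boundary}
The set $W$ is contained in $\Rep^{ss}$ and contains every strictly semistable representation. It is dense in $\Rep^{ss}$.
\end{lem}
\begin{proof}
If $R\in W$, a subrepresentation of dimension $(a,b)$ gives an injection $\cU^{\oplus a}\to(\cQ^\vee)^{\oplus b}$, so $2a\le3b$. This excludes the destabilizing dimension vectors, which are $(1,0)$, $(2,0)$ and $(2,1)$.

A strictly semistable $R$ has a subrepresentation of dimension $(1,1)$. In suitable bases,
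\[
f_R=\begin{pmatrix}\alpha&\beta\\0&\gamma\end{pmatrix},\qquad\alpha,\beta,\gamma\in A.
\]
Here $\alpha\ne0$ and $\gamma\ne0$, as otherwise $R$ would have a subrepresentation of dimension $(1,0)$ or $(2,1)$. By Lemma \ref{line} and the snake lemma, any such matrix is injective and its cokernel is an extension of two ideal sheaves of lines, hence semistable. So every such matrix lies in $W$. In particular the open set $W$ is nonempty, and thus dense.
\end{proof}

Next we carry out Proposition \ref{resolution} in families. The base need not be reduced.

\begin{prop}\label{families}
There is a morphism $\psi\colon M\to M_{rep}$ with $\psi([E_R])=\pi(R)$ for all $R\in W$. Moreover, if $\cE$ is a family over $T$, then $T$ is covered by open sets $T'$ with morphisms $\rho\colon T'\to W$ such that
\[
\cE|_{X\times T'}\cong(\mathrm{id}\times\rho)^*\cC\qquad\text{and}\qquad\psi\circ c_\cE|_{T'}=\pi\circ\rho.
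\]
\end{prop}
\begin{proof}
Let $R\in W$. Since $\cQ^\vee$ is exceptional and $\Ext^*(\cQ^\vee,\cU)=0$, we have $\Hom(\cQ^\vee,E_R)=\C^2$ and $\Ext^{>0}(\cQ^\vee,E_R)=0$, and the surjection $(\cQ^\vee)^{\oplus2}\to E_R$ is the evaluation map.

Now let $\cE$ be a family over $T$, and let $q\colon X\times T\to T$ be the projection. By Proposition \ref{resolution}, the previous paragraph applies to every fibre. By cohomology and base change, $\cR_2=q_*(\cQ\otimes\cE)$ is locally free of rank $2$ and its formation commutes with base change. The evaluation map $\cQ^\vee\boxtimes\cR_2\to\cE$ is surjective on fibres, hence surjective. Since $\cE$ is flat, the kernel $\cK$ is flat over $T$, commutes with base change, and has fibres $\cU^{\oplus2}$.

As $\cU$ is exceptional, $\cR_1=q_*(\cU^\vee\otimes\cK)$ is likewise locally free of rank $2$ and commutes with base change. The evaluation map $\cU\boxtimes\cR_1\to\cK$ is an isomorphism on fibres and has flat target, so it is an isomorphism. We obtain an exact sequence
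\[
0\to\cU\boxtimes\cR_1\to\cQ^\vee\boxtimes\cR_2\to\cE\to0,
\]
functorial in $\cE$ and compatible with base change.

Trivialize $\cR_1$ and $\cR_2$ over an open set $T'\subset T$. The first map of the sequence becomes a morphism $\rho\colon T'\to\Rep$. It lands in the open set $W$, and it pulls $\cC$ back to $\cE|_{X\times T'}$. Changing the trivializations changes $\rho$ by the action of a morphism $T'\to G$. So the morphisms $\pi\circ\rho$ glue to a morphism $d_\cE\colon T\to M_{rep}$, compatible with isomorphism and base change. Hence $d_\cE=\psi\circ c_\cE$ for a morphism $\psi\colon M\to M_{rep}$ independent of $\cE$. When $T$ is a point and $\cE=E_R$, the construction returns $R$ by the first paragraph, so $\psi([E_R])=\pi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{correspondence}]
In view of Proposition \ref{resolution}, we must show that $W=\Rep^{ss}$. By Lemma \ref{boundary} it is enough to show that $W$ contains every stable $R$. The image of $\psi$ is closed, because $M$ is projective, and it contains the dense set $\pi(W)$. So $\psi$ is surjective. By Proposition \ref{resolution} there is then $R'\in W$ with $\pi(R)=\psi([E_{R'}])=\pi(R')$. Since $R$ is stable, it lies in the orbit of $R'$, and so in $W$.
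\end{proof}

\section{Moduli space of instantons}

\begin{proof}[Proof of Theorem \ref{main}]
We now know that $\cC$ is a family over all of $\Rep^{ss}$. Its classifying morphism $c_\cC$ is constant on $G$-orbits, hence $G$-invariant, as $G\times\Rep^{ss}$ is reduced. So $c_\cC=\phi\circ\pi$ for a morphism $\phi\colon M_{rep}\to M$, and $\phi([R])=[E_R]$. We show that $\psi$ is its inverse.

By Proposition \ref{families}, $\psi\circ\phi$ fixes every point of the variety $M_{rep}$, so it is the identity. For the other composition, let $\cE$ be a family over any scheme $T$. On each open set $T'$ of Proposition \ref{families} we have
\[
c_\cE=c_\cC\circ\rho=\phi\circ\pi\circ\rho=\phi\circ\psi\circ c_\cE.
\]
Thus $(\phi\circ\psi)\circ c_\cE=c_\cE$ for every family $\cE$. The uniqueness in the universal property of $M$ gives $\phi\circ\psi=\mathrm{id}_M$.

So $\phi$ is an isomorphism of schemes. Finally, $M^{inst}=M$ by Theorem \ref{vanishing}, and $M_{rep}\cong\pP^5$ by Proposition \ref{P5}.
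\end{proof}

\begin{rem}
Minimal instantons exist on $V_5$ \cite[Theorem D]{Fa}, so they form a dense open subset of $M$. Hence $\pP^5$ is a smooth compactification of their moduli space. Their twists by $\cO_X(1)$ are the Ulrich bundles of rank $2$ (see \cite{LP,Q1}), so it compactifies the moduli space of those bundles as well.
\end{rem}

\end{document}
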